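\documentclass[12pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{numbered}[subsection]{$\!\!$}
\newenvironment{para}[1]{\begin{numbered}\textbf{#1}}{\end{numbered}}

\newcommand{\RRR}{\mathsf{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ins}{\mathbin{\triangleleft}}
\newcommand{\cc}{\bar c}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Fa\`a di Bruno for weighted Green functions of operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kock and Weber proved a Fa\`a di Bruno formula for the connected Green
function of a locally finite coloured operad. We allow arbitrary weights on
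the operations, and show, without finiteness conditions, that their formula
holds precisely when the weights have a mean-value property. We then find all
possible formulae for positive weights on a one-coloured operad: if the
components of the Green function generate a sub-bialgebra, then up to
rescaling the comultiplication is given by one member of an explicit list,
indexed by the common divisors $r$ of the numbers $n-1$, where $n$ runs through
the arities. The Kock--Weber formula is the case $r=1$. The others come from
tensor densities of weight $1/r$, and all of them occur on free operads. With
several colours, linked by unary operations, only the Kock--Weber formula
occurs. If either the positivity or the linking hypothesis is dropped, there
are continuous families of formulae.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Background}

Let $g_n$ be the function that extracts the coefficient of $t^n$ from a power
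series without constant term, and put $G=\sum_n g_n$. Substitution of series
dualises to a comultiplication on polynomials in the $g_n$, and the Fa\`a di
Bruno formula becomes the single equation
\[
\Delta(G)=\sum_n G^n\otimes g_n
\]
(Brouder, Frabetti and Krattenthaler~\cite{BFK}). Equations of this shape were
found for Feynman graphs by van Suijlekom~\cite{vS} and for trees by G\'alvez,
Kock and Tonks~\cite{GKT}. Kock and Weber~\cite{KW} proved the equation in the
incidence bialgebra of every locally finite coloured operad. There $G$ is the
sum of all operations, each divided by its symmetry factor, and $g_n$ is the
part of arity $n$. In particular the $g_n$ generate a sub-bialgebra.

It is natural to ask which other series have this last property, and which
formulae they obey. The closest earlier results concern the Connes--Kreimer Hopf
algebra of rooted trees. Foissy~\cite{Foissy} answered the question for series
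that solve a Dyson--Schwinger equation. Dugan, Foissy and Yeats~\cite{DFY}
answered it for series that satisfy a renormalisation group equation of finite
order for all Feynman rules. In both cases an equation is imposed on the series
in advance. We shall see that for operads no equation needs to be imposed:
positivity of the coefficients is enough to determine the formula, up to a
discrete parameter.

As in those two papers, the problem translates into one about graded pre-Lie
algebras. The pre-Lie products that appear in our answer are known. They are
restrictions of the graded pre-Lie structures on the Witt algebra classified by
Kong, Chen and Bai~\cite{KCB}, following Kupershmidt~\cite{Kup} and
Chapoton~\cite{Chap}. Those structures depend on continuous parameters. Our
task is to prove that the Witt algebra must appear at all, and to find out which
parameters an operad allows.

\section{Outline of results and proof ingredients}

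\begin{para}{Weighted Green functions.}
Let $\RRR$ be a coloured symmetric operad in sets. Its incidence bialgebra has
a generator $X_b=\delta_b/|\Aut b|$ for each isomorphism class of operations
$b$ (see~\ref{conv}). The \emph{profile} $\pi(b)=(w;i)$ consists of the multiset
$w$ of input colours and the output colour $i$. A \emph{weight} is a real
function $c$ on isomorphism classes of operations, equal to $1$ on identities.
Put
\[
G=\sum_b c(b)X_b,\qquad g_\pi=\sum_{\pi(b)=\pi}c(b)X_b .
\]
Let $G_i$ be the part of $G$ with output colour $i$, let $g_w$ be the part with
inputs $w$, and put $G^w=\prod_{i\in w}G_i$. The Kock--Weber formula is
\begin{equation}\label{KW}
\Delta(G)=\sum_w G^w\otimes g_w ,
\end{equation}
and the main theorem of \cite{KW} asserts it for $c=1$ and $\RRR$ locally
finite.

Call $c$ \emph{closed} if each $\Delta(g_\pi)$ is a formal linear combination
of tensor products of monomials in the $g_{\pi'}$. For a locally finite operad
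with finitely many operations of each profile, this says that the $g_\pi$
generate a sub-bialgebra. A \emph{rescaling} multiplies each $g_\pi$ by a
positive constant, equal to $1$ on the profiles of identities. Rescaling
preserves closedness.
\end{para}

\begin{para}{The formula of type $r$.}
Suppose that $\RRR$ has one colour, and that $r\geq1$ divides $n-1$ for every
arity $n$ of $\RRR$, all arities being positive. The \emph{formula of type $r$}
is
\begin{equation}\label{typer}
\Delta(G)=\sum_n G\,K^{(n-1)/r}\otimes g_n,
\qquad
K=\sum_{n_1,\dots,n_r}\frac{r\,g_{n_1}\cdots g_{n_r}}{n_1+\dots+n_r}.
\end{equation}
For $r=1$ it turns into \eqref{KW} after a rescaling (see~\ref{lambdar}).
\end{para}

\medskip
\noindent\textbf{Main Theorem.}
{\itshape Let $\RRR$ be any coloured operad and $c$ a weight.
\begin{enumerate}
\item[(a)] Formula \eqref{KW} holds if and only if, for all operations $a,b$,
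\begin{equation}\label{mean}
\sum_l c(b\circ_l a)=\sum_l c(b)\,c(a),
\end{equation}
where $l$ runs through the inputs of $b$ whose colour is the output colour
of~$a$.
\item[(b)] Suppose that $c>0$, and that there is a unary operation from each
colour to each other colour. Then $c$ is closed if and only if either a
rescaling of $c$ satisfies \eqref{KW}, or $\RRR$ has one colour and a rescaling
of $c$ satisfies \eqref{typer} for some $r\geq2$ dividing $n-1$ for all arities
$n$. If $\RRR$ has an operation of arity at least $2$, then these alternatives,
and the different values of $r$, exclude each other.
\item[(c)] On a free one-coloured operad, each $r\geq2$ dividing $n-1$ for all
arities $n$ is realised by a positive rational weight.
\end{enumerate}}
\medskip

The weight $c=1$ obviously satisfies \eqref{mean}, so (a) contains the
Kock--Weber theorem and removes its finiteness hypothesis. Part (b) is the
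main point. It applies to every one-coloured operad. For example, as soon as
there is a binary operation, \eqref{KW} is the only formula that a positive
Green function can satisfy, up to rescaling.

\begin{para}{Proof ingredients.}
Section~\ref{sec:ins} reduces closedness to a condition on single insertions,
and proves (a). Section~\ref{sec:dens} proves (c). For (b), insertion gives a
graded Lie algebra acting on a space with one basis vector in each arity.
Positivity turns the structure constants into moments of measures. An
inequality between moments, together with a theorem of Fialowski, identifies
the Lie algebra as the positive part of the Witt algebra. The poles of a Mellin
transform then identify the module as one of tensor densities
(Section~\ref{sec:witt}). Finally, finiteness of arities forces a certain
formal diffeomorphism to be a polynomial whose non-zero roots all have the same
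multiplicity, and this produces the divisor $r$ (Section~\ref{sec:class}).
Nullary operations and colours are dealt with in Section~\ref{sec:gen}.
\end{para}

\begin{para}{Scope.}
Neither hypothesis in (b) can be omitted (Examples~\ref{ex:zero}
and~\ref{ex:colours}). We do not know what happens for nowhere vanishing
weights of mixed sign. All our statements are at the level of vector spaces and
concern operads in sets; we do not treat the groupoid equivalences or the
general pairs of monads of \cite{KW}.
\end{para}

\section{Operads and insertion}\label{sec:ins}

\begin{para}{The comultiplication.}\label{conv}
Let $L$ be the real vector space with basis the isomorphism classes of
operations, that is, their orbits under permutation of inputs. For $y\in L$,
let $y_i$ be its part with output colour $i$. If $b$ has input colours
$i_1,\dots,i_n$, put $b\circ y=b(y_{i_1},\dots,y_{i_n})$, expanded
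multilinearly. Extending linearly in $b$ gives an associative law $x\circ y$ on
$L$. Regard $X_b$ as the coordinate function of $b$ on $L$. The incidence
comultiplication is then given by
\[
\Delta(X_b)(y,x)=X_b(x\circ y).
\]
This agrees with \cite{KW}, because the groupoid of two-level configurations is
the homotopy sum, over the bottom operation, of a product of groupoids of
operations, one for each input.

A monomial $X_{a_1}\cdots X_{a_n}\otimes X_{b'}$ arises from only finitely many
substitutions. Hence $\Delta(G)$ is a well-defined formal series for every
operad and every weight. It is determined by its values on $L\times L$.
\end{para}

\begin{para}{Braces.}
Let $b\{y_1,\dots,y_k\}$ be the sum over all ways of substituting
$y_1,\dots,y_k$ into distinct inputs of $b$, a term being zero if the colours do
not match. This is symmetric in the $y_l$, and we extend it linearly in $b$. The
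\emph{insertion} product is $x\ins y=x\{y\}$. An input of a composite belongs
either to the bottom operation or to one of the upper ones, so
\begin{equation}\label{brace}
x\{y_1,\dots,y_k,z\}=x\{y_1,\dots,y_k\}\ins z-\sum_{l}x\{y_1,\dots,y_l\ins z,\dots,y_k\}.
\end{equation}
This is the recursion of Oudom and Guin~\cite{OG}; see \cite{FoissyOp} for these
structures on operads. If $b$ has arity $n$, and $u$ is the sum of the
identities of the distinct input colours of $b$, then
\begin{equation}\label{twoways}
b\circ y=\frac1{n!}\,b\{\underbrace{y,\dots,y}_n\},
\qquad
b\ins z=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\,b\circ(u+\varepsilon z).
\end{equation}

Let $V$ have a basis vector $e_\pi$ for each profile of $\RRR$. Define
$\cc:L\to V$ by $\cc(b)=c(b)e_{\pi(b)}$. Its coordinates are the $g_\pi$, and
rescaling amounts to a positive diagonal change of basis in $V$.
\end{para}

\begin{prop}\label{closed}
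A weight $c$ is closed if and only if there are constants $\lambda(\pi,\pi')$
such that
\begin{equation}\label{lambda}
\sum_l c(b\circ_l a)=\lambda\big(\pi(b),\pi(a)\big)\,c(b)\,c(a)
\quad\text{for all }a,b.
\end{equation}
In that case, define $e_\pi\ins e_{\pi'}$ to be $\lambda(\pi,\pi')$ times the
basis vector of the composite profile (zero if there is none), and define
braces on $V$ by \eqref{brace}. Then for $b$ of profile $\pi$ and arity $n$,
\[
\cc(b\circ y)=c(b)\,P_\pi(\cc y),\qquad P_\pi(v)=\tfrac1{n!}\,e_\pi\{v,\dots,v\}.
\]
\end{prop}

\begin{proof}
The coordinates of $\cc(x\circ y)$ are the values $\Delta(g_\pi)(y,x)$. Suppose
that $c$ is closed. The right tensor factors of $\Delta(g_\pi)$ are linear in
the $X_b$, and distinct monomials in the $g$'s have no term in common. So only
single $g$'s occur on the right, and $\cc(b\circ y)$ is $c(b)$ times a
polynomial function of $\cc y$ that depends only on $\pi(b)$. The second
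equation in \eqref{twoways} now gives \eqref{lambda}.

Conversely, \eqref{lambda} says that $\cc$ preserves $\ins$. By induction on $k$
in \eqref{brace} it preserves braces. The first equation in \eqref{twoways}
gives the stated formula, which shows that $c$ is closed.
\end{proof}

\begin{thm}\label{thm:a}
Formula \eqref{KW} holds if and only if $c$ satisfies \eqref{mean}.
\end{thm}

\begin{proof}
Consider the operad with the same colours as $\RRR$ and exactly one operation
of every profile. Its space $L$ consists of finitely supported families of
polynomials, indexed by the colours, in variables indexed by the colours, and
its law $\circ$ is substitution. Regard $V$ as a subspace of it. Separating
\eqref{KW} according to profiles, we see that it says that $\cc$ preserves
$\circ$. Condition \eqref{mean} says that $\cc$ preserves $\ins$. Since $\cc$
preserves identities, the two are equivalent by \eqref{brace} and
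\eqref{twoways}.
\end{proof}

\section{Tensor densities and the formulae of type \texorpdfstring{$r$}{r}}
\label{sec:dens}

For one-coloured operads we index by \emph{degree}, meaning arity minus one.
Thus $e_m$ corresponds to arity $m+1$, we have
$e_m\ins e_j=\lambda(m,j)e_{m+j}$, and \eqref{mean} reads $\lambda(m,j)=m+1$.

\begin{para}{Covariant operations.}\label{lambdar}
Define operators on $t\R[t]$ by
\[
\partial^{\beta}_j\,t^n=(n+\beta j)\,t^{n+j},\qquad A\,t^n=\frac rn\,t^n .
\]
Here $\partial^\beta_j$ is the action of the vector field $t^{j+1}d/dt$ on
densities of weight $\beta$. On monomials one checks that
\[
\partial_j^{\beta+\beta'}(yz)=(\partial_j^\beta y)z+y(\partial_j^{\beta'}z),
\qquad A\,\partial_j^1=\partial_j^0A .
\]
So for $m\in r\N$, each $\partial_j^{1/r}$ is a derivation of the multilinear
operation
\begin{equation}\label{cov}
(y_0,\dots,y_m)\longmapsto y_0\,A(y_1\cdots y_r)\cdots A(y_{m-r+1}\cdots y_m).
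\end{equation}
The same is true of its symmetrisation $Q_m[y_0,\dots,y_m]$, and we have
$Q_m[t,\dots,t]=t^{m+1}$.

Identify $e_m$ with $t^{m+1}$ for $m\in r\N$, and put
$x\ins e_j=\partial_j^{1/r}x/(1+j/r)$. Then $t\ins z=z$, and the structure
constants are
\[
\lambda_r(m,j)=\frac{r(m+1)+j}{r+j}.
\]
For $r=1$, dividing $g_n$ by $n$ changes these constants into $m+1$.
\end{para}

\begin{prop}\label{prop:typer}
A weight satisfies \eqref{typer} if and only if it satisfies \eqref{lambda} with
$\lambda=\lambda_r$.
\end{prop}

\begin{proof}
Formula \eqref{typer} says that $\cc(b\circ y)=c(b)\,Q_m[\cc y,\dots,\cc y]$ for
$b$ of degree $m$. Differentiating as in \eqref{twoways} gives \eqref{lambda}
with $\lambda_r$. Conversely, put $n=m+1$. Since $\ins z$ is a derivation of
$Q_m$ and $t\ins z=z$, the expressions
\[
\frac{n!}{(n-k)!}\,Q_m[y_1,\dots,y_k,t,\dots,t]\qquad(0\leq k\leq n)
\]
satisfy the recursion \eqref{brace}, starting from $e_m$. They are therefore the
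braces $e_m\{y_1,\dots,y_k\}$, and Proposition~\ref{closed} gives \eqref{typer}.
\end{proof}

\begin{prop}\label{prop:free}
Let $\RRR$ be a free one-coloured operad whose generators have degrees in
$r\N$. Then some positive rational weight satisfies \eqref{typer}.
\end{prop}

\begin{proof}
Let each generator of degree $m$ act on the span of the $t^{k+1}$, $k\in r\N$,
by $Q_m$. This defines an $\RRR$-algebra, and each $\ins z$ is a derivation of
it. For $b$ of degree $m$, define $c(b)$ by $b(t,\dots,t)=c(b)t^{m+1}$. This is
a positive rational weight. For $a$ of degree $j$,
\begin{align*}
\sum_l c(b\circ_l a)\,t^{m+j+1}
&=c(a)\sum_l b(t,\dots,t\ins e_j,\dots,t)\\
&=c(a)\,b(t,\dots,t)\ins e_j=\lambda_r(m,j)\,c(a)c(b)\,t^{m+j+1}.
\end{align*}
Now apply Proposition~\ref{prop:typer}.
\end{proof}

\section{Positive modules over the Witt algebra}\label{sec:witt}

Let $W^+$ be the Lie algebra with basis $E_1,E_2,\dots$ and bracket
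$[E_i,E_j]=(j-i)E_{i+j}$. Graded $W^+$-modules with one-dimensional components
have been studied algebraically by Millionshchikov~\cite{Mil}, and the next
proposition is close to his results. We give a direct proof based on
positivity.

\begin{para}{Tools from analysis.}\label{tools}
We use the following classical theorems.
\begin{itemize}
\item \emph{Hausdorff} \cite[Ch.~III]{Widder}. If
$\sum_l(-1)^l\binom il f(k+l)\geq0$ for all $i,k\in\N$, then
$f(k)=\int s^k\,d\rho$ for a finite positive measure $\rho$ on $[0,1]$.
\item \emph{Landau} \cite[Ch.~II]{Widder}. If $\int_{(0,1]}s^z\,d\rho$, with
$\rho$ positive, has a finite abscissa of convergence, then that abscissa is a
singular point.
\item \emph{Carlson} \cite[\S5.8]{Titch}. A holomorphic function of polynomial
growth on a right half-plane that vanishes at all large integers is zero.
\item \emph{De Finetti} \cite{HS}. If $\nu:\N^n\to[0,\infty)$ satisfies
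$\nu(\mathbf k)=\sum_l\nu(\mathbf k+\epsilon_l)$, where the $\epsilon_l$ are the
unit vectors, then $\nu(\mathbf k)=\int x^{\mathbf k}\,d\eta$ for a finite
positive measure $\eta$ on the simplex $\{x_l\geq0,\ \sum_l x_l=1\}$.
\end{itemize}
\end{para}

\begin{prop}\label{module}
Let $W^+$ act by $E_jv_k=\ell_j(k)v_{k+j}$, for $k\in\N$, with all $\ell_j(k)$
real and non-zero. Suppose that $\ell_1>0$, and that the $\ell_j(k)$ with
$j\geq2$ all have the same sign $\sigma$. Then $\sigma=+1$, and there are reals
$\alpha,\beta$ with $\beta>0$ and $\alpha+\beta>0$ such that, after positive
rescaling of the $v_k$,
\[
\ell_j(k)=k+\alpha+\beta j\qquad\text{for all }j\geq1,\ k\geq1 .
\]
If $\alpha\neq0$, the equation can be arranged for $k=0$ too. The pair
$(\alpha,\beta)$ is determined by the values of
$\ell_2(k)/\big(\ell_1(k)\ell_1(k+1)\big)$ for large $k$.
\end{prop}

\begin{proof}
Rescale so that $\ell_1=1$, and put $f=\sigma\ell_2$. The relation for
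$[E_1,E_j]$ reads $\ell_j(k)-\ell_j(k+1)=(j-1)\ell_{j+1}(k)$. Hence
\[
\varphi_i(k):=\sum_l(-1)^l\binom il f(k+l)=\sigma\,i!\,\ell_{i+2}(k)>0 .
\]
By Hausdorff's theorem, $\varphi_i(k)=\int s^k(1-s)^i\,d\rho$ for a finite
positive measure $\rho$ on $[0,1]$. The relation for $[E_2,E_{i+2}]$ reads
\begin{equation}\label{rel0}
\varphi_i(k)f(k+i+2)-f(k)\varphi_i(k+2)=\sigma q_i\,\varphi_{i+2}(k),
\qquad q_i=\frac{i}{(i+1)(i+2)} .
\end{equation}
Let $F(z)=\int_{(0,1]}s^z\,d\rho$ and
$\Phi_i(z)=\sum_l(-1)^l\binom il F(z+l)$. These agree with $f$ and $\varphi_i$
at positive integers. By Carlson's theorem,
\begin{equation}\label{rel}
\Phi_i(z)F(z+i+2)-F(z)\Phi_i(z+2)=\sigma q_i\,\Phi_{i+2}(z)
\end{equation}
in the half-plane of convergence. With $F_l=F(z+l)$, the case $i=1$ is
\begin{equation}\label{rel1}
2F_0F_3-F_1F_3-F_0F_2=\tfrac\sigma6\,(F_0-3F_1+3F_2-F_3).
\end{equation}

\emph{Step 1: $F$ has a pole.}
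Suppose that the integral converges for all real $z$. The ratio $F_1/F_0$ is
less than $1$, and non-decreasing by the Cauchy--Schwarz inequality. So as
$z\to-\infty$ it tends to some $\theta<1$, and $F_2\to\infty$. Divide
\eqref{rel1} by $F_0F_2$. The left side tends to $-(1-\theta)^2$ and the right
side to $0$, which is absurd. So there is a finite abscissa of convergence
$-\gamma\leq0$, and it is a singular point by Landau's theorem.

Equation \eqref{rel1} is linear in $F_0$, with coefficient $2F_3-F_2-\sigma/6$.
This coefficient is not identically zero, since otherwise
$F(z)=2F(z+1)-\sigma/6$ would continue $F$ holomorphically past $-\gamma$.
Solving for $F_0$ repeatedly continues $F$ meromorphically to the plane, and
\eqref{rel} persists. Thus $-\gamma$ is a pole. Since $F$ is bounded on
$[0,\infty)$, we have $\gamma>0$.

\emph{Step 2: the relation at $-\gamma$.}
Put $H(z)=F(z+1-\gamma)$ and $y_i=\Phi_i(1-\gamma)$. Divide \eqref{rel} by
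$F(z)$ and let $z\to-\gamma$. Since $\Phi_i(z)/F(z)\to1$, we get
\begin{equation}\label{first}
H(i+1)-\sigma q_i=\Phi_i(2-\gamma)=y_i-y_{i+1}.
\end{equation}
For $0<\varepsilon<1$ we have $s^{2-\varepsilon}(1-s)^i=O(i^{\varepsilon-2})$
uniformly in $s$, and $F(\varepsilon-\gamma)<\infty$. So
$\Phi_i(2-\gamma)=O(i^{\varepsilon-2})$. As $H(i+1)>0$, it follows that
$\sigma=1$ and
\begin{equation}\label{asy}
H(i)=1/i+O(i^{\varepsilon-2})\qquad\text{for every }\varepsilon>0 .
\end{equation}

\emph{Step 3: the relation at $-\gamma-1$.}
We claim that for some $\beta>0$,
\begin{equation}\label{H}
H(z)=\frac{\beta}{z+1}+\frac{1-\beta}{z+2}.
\end{equation}
Near $z=-\gamma-1$, the function $\Phi_i(z)-F(z)+iF(z+1)$ is holomorphic, and
$F(z+1)$ has a pole. Let $\omega\in\R\cup\{\infty\}$ be the limit of
$F(z+1)/F(z)$ at this point. If $\omega=\infty$, divide \eqref{rel} by $F(z+1)$
and pass to the limit. This gives $iH(i)=(i+2)q_i$, so \eqref{H} holds with
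$\beta=1$, by Carlson's theorem.

If $\omega$ is finite, then $F$ has a pole at $-\gamma-1$, and dividing by
$F(z)$ gives
\[
(1-i\omega)H(i)-y_i=q_i\big(1-(i+2)\omega\big).
\]
Use this to eliminate $y_i$ and $y_{i+1}$ from \eqref{first}. The result, valid
first for $z\in\N$ and then identically by Carlson's theorem, is
\begin{equation}\label{rec}
\big(2-(z+1)\omega\big)H(z+1)-(1-z\omega)H(z)
=\frac{z+1}{(z+2)(z+3)}-\frac{\omega}{(z+1)(z+2)} .
\end{equation}
As $z$ decreases to $-1$, we have $H(z)\to+\infty$, while \eqref{rec} gives
$(1-z\omega)H(z)=\omega/(z+1)+O(1)$. This rules out $\omega=0$. It also rules
out $-1\leq\omega<0$, since then the left side is positive. Hence
$1/\omega>-1$, and $\beta:=\omega/(1+\omega)$ is positive.

The right side of \eqref{H} solves \eqref{rec}: after multiplication by
$1-\beta$, both sides of \eqref{rec} become
$-\frac{\beta}{z+1}+\frac{2\beta-1}{z+2}+\frac{2-2\beta}{z+3}$. The difference
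$d$ of the two sides of \eqref{H} therefore satisfies, for large $i$,
\[
d(i+1)=\Big(1+\frac{1/\omega-1}{i}+O(i^{-2})\Big)d(i).
\]
So either $d(i)=0$ for all large $i$, or $|d(i)|$ has exact order
$i^{1/\omega-1}$. The second case contradicts \eqref{asy}, because
$1/\omega-1>-2$. Carlson's theorem now gives \eqref{H}.

\emph{Step 4: conclusion.}
Put $\alpha=\gamma-\beta$. Then \eqref{H} says that
\[
F(z)=\frac{z+\alpha+2\beta}{(z+\alpha+\beta)(z+\alpha+\beta+1)} .
\]
Rescale so that $\ell_1(k)=k+\alpha+\beta$ for all $k$. Then
$\ell_2(k)=k+\alpha+2\beta$ for $k\geq1$, and the relation for $[E_1,E_j]$ gives
the other $\ell_j(k)$ by induction. The ratio in the last sentence of the
statement is invariant under rescaling, and equals $F(k)$ for $k\geq1$. It
determines the rightmost pole $-\alpha-\beta$ of $F$ and its residue $\beta$.

For $k=0$, let $\delta=\rho(\{0\})$, so that $\varphi_i(0)=\Phi_i(0)+\delta$.
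Subtracting \eqref{rel} from \eqref{rel0} at $0$ gives
\[
\delta\,\big(F(i+2)-q_i-\Phi_i(2)\big)=0\qquad\text{for all }i .
\]
Now $i^2\big(F(i+2)-q_i\big)\to-\alpha$, and $i^2\Phi_i(2)\to0$ by dominated
convergence. So $\alpha\neq0$ implies $\delta=0$, and then the formula holds for
$k=0$ as well.
\end{proof}

\section{The classification for one colour}\label{sec:class}

\begin{para}{Set-up.}
Let $\RRR$ be one-coloured, without nullary operations, and let $c$ be positive
and closed. The degrees of $\RRR$ form a submonoid $M$ of $\N$. We assume that
$M_+=M\setminus\{0\}$ is not empty. Since $\cc$ is onto, the laws $\circ$ and
$\ins$ and the braces descend to $V=\bigoplus_{m\in M}\R e_m$, with all their
identities.

Write $P_m[\,\cdots]$ for the symmetric $(m+1)$-linear form of the map $P_m$ in
Proposition~\ref{closed}. We have $P_m(e_0)=e_m$. Moreover
$P_m[e_{j_0},\dots,e_{j_m}]$ is a \emph{positive} multiple of
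$e_{m+j_0+\dots+j_m}$, since the coefficient is an average of numbers
$c(b(a_0,\dots,a_m))/\big(c(b)\prod_l c(a_l)\big)$.

Put $D_jx=x\ins e_j$. Then $D_je_m=\lambda(m,j)e_{m+j}$, with $\lambda(m,j)>0$
and $\lambda(0,j)=1$. An operation of degree $m$ has zero braces with $m+2$
arguments, so by \eqref{brace}, \emph{each $D_j$ is a derivation of each $P_m$}.
The case $k=1$ of \eqref{brace}, with the symmetry of braces, gives
\begin{equation}\label{lie}
[D_i,D_j]=\big(\lambda(j,i)-\lambda(i,j)\big)D_{i+j}.
\end{equation}
For $m\in M$ and $p\in M_+$, let $V(m,p)$ be the span of the $e_{m+pk}$,
$k\in\N$.
\end{para}

\begin{para}{Fialowski's theorem.}\label{fial}
Let $\mathfrak g=\bigoplus_{j\geq1}\mathfrak g_j$ be a graded Lie algebra over a
field of characteristic zero, with $\dim\mathfrak g_j=1$ for all $j$ and
$[\mathfrak g_1,\mathfrak g_j]=\mathfrak g_{j+1}$ for $j\geq2$. Then
$\mathfrak g$ is isomorphic, as a graded Lie algebra, to one of three algebras
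$W^+$, $\mathfrak m_0$, $\mathfrak m_2$ (\cite{Fial}; see also \cite{FM}). In
the last two, $[\mathfrak g_3,\mathfrak g_4]=0$.
\end{para}

\begin{lemma}\label{lem:witt}
Let $p\in M_+$. There are positive multiples $E_j$ of the $D_j$, for $j$ a
positive multiple of $p$, such that $[E_i,E_j]=(j-i)E_{i+j}$. They are unique up
to $E_j\mapsto\tau^jE_j$ with $\tau>0$.
\end{lemma}

\begin{proof}
Put $n=p+1$ and $u_k=D_p^ke_0$. Define positive numbers $h_j(k)$ and
$\nu(\mathbf k)$ by
\[
D_{pj}u_k=h_j(k)u_{k+j},\qquad
P_p[u_{k_1},\dots,u_{k_n}]=\nu(\mathbf k)\,u_{|\mathbf k|+1},
\]
where $|\mathbf k|=\sum_l k_l$. The derivation property reads
\begin{equation}\label{der}
\sum_l h_j(k_l)\,\nu(\mathbf k+j\epsilon_l)=h_j(|\mathbf k|+1)\,\nu(\mathbf k).
\end{equation}
Since $h_1=1$, de Finetti's theorem gives
$\nu(\mathbf k)=\int x^{\mathbf k}\,d\eta$. Take $\mathbf k=(N,\dots,N)$ with
$N\geq1$. Then \eqref{der} expresses $h_j(nN+1)/h_j(N)$ as the mean of
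$\sum_lx_l^j$ for the probability measure
$x^{\mathbf k}d\eta/\nu(\mathbf k)$. This measure lives on the interior of the
simplex, so
\begin{equation}\label{ineq}
n^{1-j}\leq\frac{h_j(nN+1)}{h_j(N)}<1\qquad(j\geq2).
\end{equation}

By \eqref{lie}, $[D_p,D_{pj}]=\kappa_jD_{p(j+1)}$ for a constant $\kappa_j$, so
that $h_j(k)-h_j(k+1)=\kappa_jh_{j+1}(k)$. The upper bound in \eqref{ineq}
forces $\kappa_j>0$ for $j\geq2$. So \ref{fial} applies to the span of the
$D_{pj}$.

Suppose that $[D_{3p},D_{4p}]=0$, that is, $h_3(k)h_4(k+3)=h_4(k)h_3(k+4)$. Put
\[
q(k)=1-\frac{h_3(k+1)}{h_3(k)}=\kappa_3\frac{h_4(k)}{h_3(k)}>0 .
\]
Then $q(k+3)=q(k)\big(1-q(k+3)\big)$, that is, $1/q(k+3)=1/q(k)+1$. So
$q(k)=3/k+O(k^{-2})$, and
\[
\frac{h_3(nN+1)}{h_3(N)}=\prod_{k=N}^{nN}\big(1-q(k)\big)\longrightarrow n^{-3}.
\]
This contradicts the lower bound $n^{-2}$ in \eqref{ineq}.

Hence there are non-zero reals $t_j$ such that the $t_jD_{pj}$ satisfy the
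relations of $W^+$. Multiplying $t_j$ by $t_1^{-j}$, we may assume $t_1=1$. Then
$t_j\kappa_j=(j-1)t_{j+1}$, so the $t_j$ with $j\geq2$ have a common sign. This
sign is positive by Proposition~\ref{module}, applied to $V(0,p)$. Put
$E_{pj}=p\,t_jD_{pj}$.

If $(s_jE_{pj})$ is another such family, then $s_is_j=s_{i+j}$ for $i\neq j$.
Thus $s_{j+1}=s_1s_j$ for $j\geq2$, and $s_5=s_2s_3$ gives $s_2=s_1^2$. So
$s_j=s_1^j$.
\end{proof}

The operators $E_{pj}/p$ make each $V(m,p)$ a $W^+$-module to which
Proposition~\ref{module} applies. Its parameters $(\alpha,\beta)$ do not depend
on the choice of $\tau$.

\begin{lemma}\label{lem:poly}
The parameters of $V(0,p)$ are $\alpha=1/p$ and $\beta=1/r$, where $r$ is a
positive divisor of $p$.
\end{lemma}

\begin{proof}
Take a basis $v_k$ as in Proposition~\ref{module}, and identify the completion
of $V(0,p)$ with $\R[[t]]$ by $v_k=t^k$. On $t\R[[t]]$, the operator $E_{pj}/p$
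is $t^{j+1}d/dt+(\alpha+\beta j)t^j$. This is the Lie derivative of the density
$h(t)\,t^{\alpha-\beta}(dt)^\beta$ along $t^{j+1}d/dt$. So for any formal sum
$\xi=\sum_{j\geq1}\xi_jE_{pj}$ there is a series $\phi=t+O(t^2)$, the time-one
flow of the corresponding vector field, such that
\[
e^\xi h=h(\phi)\,Y\quad\text{for }h\in t\R[[t]],
\qquad Y=(\phi/t)^{\alpha-\beta}(\phi')^\beta .
\]
Since $E_{pj}v_0\neq0$ for all $j$, we can choose the $\xi_j$ recursively so
that $e^\xi v_0=v_0+v_1$.

As $\xi$ is a derivation, $e^\xi$ commutes with each $P_{pm}$. Also
$P_{pm}(v_0)=C_mv_m$ with $C_m>0$. Therefore
\[
P_{pm}(v_0+v_1)=C_m\,\phi^m\,Y\qquad(m\geq1).
\]
The left side is a polynomial in $t$. Its degree is exactly $m+(pm+1)$, because
$P_{pm}[v_1,\dots,v_1]\neq0$. Comparing $m=1$ and $m=2$, we see that $\phi$ and
$Y$ are rational functions, of degrees $p+1$ and $1$ at infinity. A finite pole
of $\phi$ would be a pole of $\phi^mY$ for large $m$, so $\phi$ is a polynomial.
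We have the identity of rational functions
\begin{equation}\label{logder}
\frac{Y'}{Y}=(\alpha-\beta)\Big(\frac{\phi'}{\phi}-\frac1t\Big)+\beta\,\frac{\phi''}{\phi'} .
\end{equation}
The coefficients of $1/t$ at infinity give $1=\alpha p$.

In particular $\alpha\neq0$. So the description of the action is valid on $v_0$
too, for the basis chosen in Step~4 of Proposition~\ref{module}, and
$Y=e^\xi v_0=1+t$. Let $\zeta\neq0$ be a complex root of $\phi$, of multiplicity
$d\leq p$. The residue of the right side of \eqref{logder} at $\zeta$ is
$d/p-\beta$, which is less than $1$. The only pole of the left side has residue
$1$. Hence $d=\beta p$. So all non-zero roots of $\phi$ have the same
multiplicity $d$. Their multiplicities add up to $p$, so $r=p/d$ is an integer
dividing $p$, and $\beta=1/r$.
\end{proof}

\begin{thm}\label{thm:one}
There is a unique positive integer $r$ dividing every element of $M$ such that
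a rescaling of $c$ has $\lambda=\lambda_r$.
\end{thm}

\begin{proof}
\emph{Step 1: compatible generators.}
Fix $p_0\in M_+$ and a family as in Lemma~\ref{lem:witt} for $p_0$. For each
$p\in M_+$, choose the family for $p$ so that it agrees with this one on
$pp_0\N$. The families for $p$ and $p'$ differ by a factor $\tau^j$ on
$p\N\cap p'\N$, and they agree on $pp'p_0\N$, so $\tau=1$. We obtain operators
$E_j$ for all $j\in M_+$, satisfying the Witt relations within each $p\N$.

\emph{Step 2: common parameters.}
Let $(\alpha,\beta)$ be the parameters of $V(m,p)$, and put
$\alpha'=p\alpha-m$. In a suitably rescaled basis of $V(m,p)$, and for
$j\in p\N$, the operator $E_j$ has coefficient $d+\alpha'+\beta j$ on the vector
of degree $d>m$. By the uniqueness in Proposition~\ref{module}, the pair
$(\alpha',\beta)$ does not change when we pass to a subspace
$V(m',p')\subset V(m,p)$. The inclusions
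\[
V(m,p)\supset V(m,mp)\subset V(0,m)\quad(m>0),\qquad
V(0,p)\supset V(0,pp')\subset V(0,p')
\]
show that it is the same for all $m$ and $p$. By Lemma~\ref{lem:poly} it equals
$(1,1/r)$, with $r$ dividing every $p\in M_+$. In particular
$\alpha=(m+1)/p\neq0$, so the description holds for $d=m$ as well.

\emph{Step 3: a common basis.}
For $j\in M_+$, define $T_j$ by $E_je_m=(m+1+\beta j)\,T_je_m$. This does not
depend on the scaling of the $e_m$. By Step 2,
\begin{equation}\label{TT}
T_iT_j=T_{i+j}\quad\text{on all of $V$, whenever $i,j\in p\N$ for some }p\in M_+ .
\end{equation}
Rescale so that $e_j=T_je_0$, and write $T_je_m=\chi(m,j)e_{m+j}$. By
\eqref{TT}, $\chi(m,d)=1$ if $m=0$ or $m$ divides $d$. Let $d$ be a common
multiple of $j$, $m+j$ and (if it is non-zero) $m$. Applying $T_jT_d=T_dT_j$ to
$e_m$ then gives
\begin{equation}\label{per}
\chi(m+d,j)=\chi(m,j).
\end{equation}

Now fix $i\neq j$ in $M_+$. By \eqref{lie}, $[E_i,E_j]=\kappa E_{i+j}$ for some
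constant $\kappa$. Apply this to $e_{m+d}$, with $d$ so divisible that
\eqref{per} applies to all five values of $\chi$ that occur. With $y=m+d+1$ we
get
\begin{multline*}
\chi(m,j)\chi(m+j,i)(y+\beta j)(y+j+\beta i)
-\chi(m,i)\chi(m+i,j)(y+\beta i)(y+i+\beta j)\\
=\kappa\,\chi(m,i+j)\big(y+\beta(i+j)\big).
\end{multline*}
This holds for infinitely many $y$, hence identically. The coefficient of $y^2$
gives $T_iT_j=T_jT_i$. The coefficient of $y$ then gives
$T_iT_j=\kappa'T_{i+j}$, with $\kappa'=\kappa/(j-i)$, which must be positive.
Raise this to the power $p\in M_+$. By \eqref{TT},
\[
T_i^pT_j^p=T_{pi}T_{pj}=T_{p(i+j)}=T_{i+j}^p ,
\]
so $\kappa'=1$. Thus $T_iT_j=T_{i+j}$ for all $i,j\in M_+$, and $\chi=1$.

In the new basis, $E_je_m=(m+1+\beta j)e_{m+j}$. The operator $\ins e_j$ is the
multiple of $E_j$ that sends $e_0$ to $e_j$. So
\[
\lambda(m,j)=\frac{m+1+\beta j}{1+\beta j}=\lambda_r(m,j)
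\]
for $j>0$, and for $j=0$ both sides equal $m+1$. Finally, $r$ is unique because
$1/r$ is the parameter $\beta$ of $V(0,p)$, which is invariant under rescaling.
\end{proof}

\section{Generalisations}\label{sec:gen}

We now complete the proof of part (b). A weight satisfying \eqref{KW} or
\eqref{typer} is visibly closed. The exclusivity follows from
Theorem~\ref{thm:one}, since a formula of type $r\geq2$ only concerns
one-coloured operads without nullary operations. For such operads with
$M_+\neq\emptyset$, the remaining implication follows from
Theorem~\ref{thm:one}, Proposition~\ref{prop:typer} and the rescaling
in~\ref{lambdar}. Throughout this section $c$ is positive and closed.

\begin{para}{Nullary operations.}
Let $\RRR$ be one-coloured. If all arities are at most $1$, then \eqref{mean}
holds, because $\lambda(0,j)=1$ and $\lambda(-1,j)=0$.

Suppose that $\RRR$ has a nullary operation and an operation of arity at least
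$2$. Then all arities occur. Theorem~\ref{thm:one}, applied to the suboperad of
positive arities, gives $r=1$. So we may assume that $\lambda(m,j)=m+1$ for
$j\geq0$; for $m=-1$ this holds trivially. Rescale $e_{-1}$ so that
$\lambda(1,-1)=2$. Equation \eqref{lie} holds in all degrees. For $D_{-1}$ and
$D_1$, applied to $e_m$ with $m\geq0$, it gives
\[
(m+1)\lambda(m+1,-1)-m\,\lambda(m,-1)=2(m+1).
\]
By induction, $\lambda(m,-1)=m+1$. So \eqref{mean} holds, and \eqref{KW} follows
from Theorem~\ref{thm:a}.
\end{para}

\begin{prop}
Suppose that $\RRR$ has at least two colours, and a unary operation from each
colour to each other colour. Then a rescaling of $c$ satisfies \eqref{KW}.
\end{prop}

\begin{proof}
Call two of the colours $0$ and $1$. By Proposition~\ref{closed}, $c$ is closed
on the suboperad $\RRR_0$ of operations involving only colour $0$. Rescale so
that $\RRR_0$ satisfies \eqref{KW}, or \eqref{typer} with $r\geq2$. Write
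$z_0^n$ for its basis vector of arity $n$.

Let $e_{ij}\in V$ be the unary basis vector with input $j$ and output $i$.
Rescale so that $e_{0j}\circ e_{j0}=e_{00}$ and
$e_{(w;i)}=e_{i0}\circ e_{(w;0)}$. This leaves $e_{ii}$ unchanged, since
$e_{i0}\circ e_{0i}$ is an idempotent positive multiple of it. Let $U$ be the
span of the profiles with output $0$. An element $y\in V$ then amounts to the
family of elements $y_i=e_{0i}\circ y$ of $U$.

Put $z_j=e_{0j}$, and identify $e_{(w;0)}$ with the monomial $z^w$. We fix its
scale by requiring that $z_0^n\circ\ell=\ell^n$ for all linear forms
$\ell=\sum_j\xi_jz_j$. This is possible because the coefficient of
$\xi^we_{(w;0)}$ in $z_0^n\circ\ell$ is positive. For $f\in U$, put
$S_n(f)=z_0^n\circ f$. By associativity,
\begin{equation}\label{ell}
\ell^n\circ y=S_n\Big(\sum_j\xi_jy_j\Big).
\end{equation}
Powers of linear forms span $U$. So right composition with unary elements is
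linear substitution of the variables. By associativity again, $S_n$ commutes
with such substitutions. Substituting $z_j\mapsto\xi_jz_0$ shows that the
multilinear form of $S_n$, on homogeneous polynomials $f_l$ of degrees $d_l$, is
\[
S_n[f_1,\dots,f_n]=\mu(d_1,\dots,d_n)\,f_1\cdots f_n ,
\]
where the $\mu$ are the corresponding constants for $\RRR_0$. If $\RRR_0$
satisfies \eqref{KW}, then $\mu=1$. By \eqref{ell}, the law $\circ$ on $V$ is
then substitution of polynomials, which is \eqref{KW} for $\RRR$.

Suppose instead that $\RRR_0$ has type $r\geq2$ and an operation of arity at
least $2$, and put $\beta=1/r$. Differentiating \eqref{ell} shows that for
$f,h\in U$, homogeneous of degrees $m+1$ and $j+1$,
\[
f\ins h=\frac{\lambda_r(m,j)}{m+1}\;h\,\frac{\partial f}{\partial z_0}.
\]
Take $f=z_0^{m+1}$, $h=z_1^{i+1}$ and $h'=z_1^{j+1}$, where $m,i,j$ are positive
degrees of $\RRR_0$ and $i\neq j$. Then $h\ins h'=h'\ins h=0$, so
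$(f\ins h)\ins h'=(f\ins h')\ins h$ by \eqref{brace}. With $y=m+1$, this says
that
\[
\frac{(y+\beta i)(y+i+\beta j)}{y+i}
=y+\beta i+\beta j+\frac{\beta(\beta-1)\,ij}{y+i}
\]
is symmetric in $i$ and $j$. Hence $\beta=1$, a contradiction.
\end{proof}

Together with Theorem~\ref{thm:a} and Proposition~\ref{prop:free}, this proves
the Main Theorem.

\section{Examples}

\begin{para}{Commutative monoids.}
The terminal operad is not locally finite, because of its nullary operation, so
the numerical formula of \cite{KW} does not apply to it. Theorem~\ref{thm:a}
does apply, and gives the rule for substituting a series with constant term into
a polynomial. On this operad and its suboperads, every positive weight is a
rescaling of $c=1$. So a type $r\geq2$ permitted by the arities need not occur
when the operad is not free.
\end{para}

\begin{para}{Hook weights.}\label{ex:hook}
Let $\RRR$ be free on one operation of arity $r+1$ without symmetries. The
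isomorphism classes of operations are the planar $(r+1)$-ary trees. The proof of
Proposition~\ref{prop:free} works equally well if the generator acts by the
unsymmetrised operation \eqref{cov}. For a node $v$, let $H_v$ be the number of
nodes in the subtree rooted at $v$ after its leftmost branch is removed. (For
hook lengths of this kind see \cite{DL,SZ}.) There are $rH_v$ leaves above the
last $r$ inputs of $v$, so the weight obtained is
\[
c(b)=\prod_v\frac1{H_v}.
\]
It satisfies the formula of type $r$. For ternary trees, the ratio
$\lambda(4,2)/\lambda(2,4)$, which is invariant under rescaling, equals $9/5$
for this weight and $5/3$ for the constant weight. By the Main Theorem, it takes
no other value on a positive closed weight.
\end{para}

\begin{para}{A non-multiplicative solution of the Kock--Weber formula.}
Take $r=1$ in \ref{ex:hook}, and multiply $g_n$ by $2^{n-1}/n$. Let $l_v$ and
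$n_v$ be the numbers of leaves above the left input of $v$ and above $v$. A
telescoping product identifies the new weight on planar binary trees as
\[
c(b)=\prod_v\frac{2\,l_v}{n_v}.
\]
It has $\lambda(m,j)=m+1$, so it satisfies \eqref{KW}. The one-node tree has
weight $1$, while the two-node trees have weights $4/3$ and $2/3$. Thus
\eqref{mean} is strictly weaker than $c(b\circ_la)=c(b)c(a)$.
\end{para}

\begin{para}{Weights with zeros.}\label{ex:zero}
Let $\RRR$ be free on one commutative binary operation. Give weight $1$ to the
trees with at most three leaves and to the comb with four leaves, weight $x>0$
to the balanced tree with four leaves, and weight $0$ to all larger trees. There
is only one tree in each arity up to three, so \eqref{lambda} holds, and the
weight is closed. The invariant $\lambda(2,1)/\lambda(1,2)$ equals $1+x/2$. So
non-negative weights give a continuum of inequivalent formulae.
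\end{para}

\begin{para}{Unlinked colours.}\label{ex:colours}
Take colours $0,1,2$. Let $\RRR$ be free on fully symmetric operations
$a_n:(0,\dots,0)\to1$, one for each arity $n\geq1$, and a symmetric operation
$b:(1,1)\to2$. Give $b(a_m,a_n)$ an arbitrary positive weight $c_{mn}=c_{nm}$,
and give weight $1$ to all other operations. Whenever two non-identity
operations can be composed, each of them is alone in its profile. So
\eqref{lambda} holds, and every such weight is closed. The $c_{mn}$ are among
the constants $\lambda$. For $m,n\leq N$ they provide $N(N+1)/2$ parameters, on
which only $O(N)$ rescalings act. Without the hypothesis on colours, positive
closed weights can therefore have infinitely many continuous moduli.
\end{para}

\end{document}
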